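\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\uE}{\underline E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title[Groups of Lie type at height two]{Height two Morava $E$-theory of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
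We prove that the height two Morava $E$-theory of a simply connected finite group of Lie type is free and concentrated in even degrees at every prime other than the defining characteristic. This includes the torsion primes, which are excluded from Tanabe's theorem. We also determine the ring structure in terms of Weyl-invariant theta functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morava $K$- and $E$-theories of a finite group $\Gamma$ are higher analogues of its representation ring. Hopkins, Kuhn and Ravenel \cite{HKR} described $E^0(B\Gamma)$ rationally by generalized characters, and conjectured that $K(n)^*(B\Gamma)$ is concentrated in even degrees. When this holds, $E^0(B\Gamma)$ is free and its elements are determined by their characters. The conjecture first fails at height two. Kriz \cite{Kriz} found odd classes for a Sylow $3$-subgroup of $GL_4(\F_3)$, and Kriz--Lee \cite{KL} extended the example to all odd primes. The problem has since been to decide which natural families of groups satisfy it.

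In this paper, we solve this problem at height two for the simply connected finite groups of Lie type, at all primes $p$ other than the defining characteristic $\ell$. Let $\bG$ be a connected reductive group over $\overline\F_\ell$, let $F$ be a Steinberg endomorphism, and let $G$ be the compact Lie group with the same root datum.

The closest earlier result is due to Tanabe \cite{Tanabe}. Assuming that $H^*(G;\Z)$ has no $p$-torsion, he proved evenness for the Chevalley groups at all heights, together with the formula
\begin{equation}\label{eq_tanabe}
K(n)^*(B\bG(\F_q))\simeq K(n)^*(BG)/(\psi^qx-x).
\end{equation}
The general linear groups are studied in detail in \cite{HMS}. Among the simple simply connected groups, Tanabe's hypothesis excludes
\begin{equation}\label{eq_list}
\begin{array}{ll}
p=2: & \mathrm{Spin}_n\ (n\ge7),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8,\\
p=3: & F_4,\ E_6,\ E_7,\ E_8,\\
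p=5: & E_8.
\end{array}
\end{equation}
Some compact groups of small rank in this list have been treated by direct calculation \cite{KY}. We know of no general result for the finite groups.

We remove the hypothesis at height two. Theorem~\ref{thm_even} states that
\begin{equation}
K(2)^{\rm odd}(B\bG^F)=0\qquad\text{whenever $p\ne\ell$ and $\pi_1G$ has no $p$-torsion}.
\end{equation}
This covers the whole list \eqref{eq_list}, including the twisted forms. The formula \eqref{eq_tanabe} does not extend to these cases (Remark~\ref{rem_G2}), and Theorem~\ref{thm_ring} gives its replacement. For $\bG$ simple and simply connected, let $\Theta=E_0[\theta_0,\dots,\theta_r]$ be the graded ring of Weyl-invariant theta functions attached to the universal deformation of a supersingular elliptic curve. Then $F$ acts on $\Theta$, multiplying degrees by $q^2$, and $E^0(B\bG^F)$ is the local factor at the origin of
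\begin{equation}
\bigl(\Theta/(F^*\theta_i-\theta_i)\bigr)_{\deg\,\equiv\,0\bmod q^2-1}.
\end{equation}
We make no claim about heights greater than two, or about groups for which $\pi_1G$ has $p$-torsion.

The proof is uniform in the type. Friedlander's theorem provides a flag bundle over $B\bG^F$, whose cohomology we compute with Gysin sequences. It then suffices to find a class on the flag manifold whose integral is a unit. In ordinary cohomology this is obstructed by the torsion index \cite{Demazure}, whereas in $K$-theory such a class comes from Atiyah's holomorphic induction \cite{Atiyah}. At height two we obtain one from Looijenga's theorem \cite{Looijenga}, in the integral form proved by Davis \cite{Davis}. The relation between theta functions, flag manifolds and elliptic cohomology was developed by Ginzburg--Kapranov--Vasserot \cite{GKV}, Ando \cite{Ando} and Ganter \cite{Ganter}. A related special role of $K(2)$, for torsors under simply connected groups, was found by Sechin--Semenov \cite{SS}.

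Section~\ref{sec_prelim} collects the results we quote. Section~\ref{sec_general} reduces the problem to the existence of one power series. Section~\ref{sec_even} constructs this series and proves evenness, and Section~\ref{sec_ring} determines the ring.

\subsection{Notations and conventions}

\begin{itemize}
\item $p$ and $\ell$ are distinct primes. Pullbacks and fibers of spaces are homotopy pullbacks and homotopy fibers.

\item $C$ is the universal deformation of a supersingular elliptic curve over $\overline\F_p$. Its base ring is $E_0=\mathbb W(\overline\F_p)[[u_1]]$, and its zero section is $e$. By the Serre--Tate theorem, its formal group $\widehat C$ is a universal deformation of height two. We let $E$ be the associated Morava $E$-theory. We fix a coordinate on $\widehat C$ and put all Euler classes in degree $0$.

\item A Steinberg endomorphism $F$ of $\bG$ is an endomorphism some power of which is the Frobenius map of a model over a finite field. We write $\Gamma=\bG^F$.

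\item $\bT\subset\bG$ is an $F$-stable maximal torus, of rank $r$, with cocharacter lattice $\Lambda$ and Weyl group $W$. The corresponding compact groups are $T\subset G$. We write $s_\alpha$ for the reflection in a root $\alpha$.

\item $\phi$ is the endomorphism of $\Lambda$ induced by $F$. It normalizes $W$, and one of its powers is a positive power of $\ell$. The same is then true of each $w^{-1}\phi$. Hence
\begin{equation}\label{eq_det}
\det(w-\phi)\neq0\qquad\text{for all }w\in W.
\end{equation}

\item $R=E^0(BT)$ is the ring of functions on $\widehat C\otimes\Lambda$, a power series ring over $E_0$ in $r$ variables. The Euler class of a character $\chi$ is $x_\chi\in R$, and $x_+=\prod_{\alpha>0}x_\alpha$.

\item We set $X=BG^\wedge_p$, $X_0=BT^\wedge_p$ and $X_1=X_0\times_XX_0$. The natural maps are $\pi\colon X_0\to X$ and $s,t\colon X_1\to X_0$.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

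\subsection{Groups of Lie type as homotopy fixed points}

For a self-map $\Phi$ of $X$, let $X^{h\Phi}$ be the space of pairs consisting of a point $x$ and a path from $x$ to $\Phi x$.

\begin{fact}[{\cite[Theorem 12.2]{Friedlander}, \cite{FrMi}; see also \cite[Section 3]{BMO}}]\label{fact_fried}
There is an equivalence $B\bG(\overline\F_\ell)^\wedge_p\simeq X$ compatible with the maximal tori. In particular $F$ induces a self-equivalence $\Phi$ of $X$ with $\Phi\pi\simeq\pi\phi$. The inclusion of $\Gamma$ induces an equivalence $B\Gamma^\wedge_p\simeq X^{h\Phi}$.
\end{fact}

We fix a homotopy $\Phi\pi\simeq\pi\phi$. A mod $p$ homology equivalence of spaces is an $E$-cohomology isomorphism, so $E^*(B\Gamma)=E^*(X^{h\Phi})$.

\subsection{The flag bundle}\label{subsec_flag}

For a space $S$, let $\Loc(S)$ be the $\infty$-category of local systems of $K(2)$-local $E$-modules on $S$, with unit $\uE$. For $f\colon S'\to S$, the stalks of $f_*\uE$ are the $E$-cochains of the fibers of $f$. Its formation commutes with base change, and its global sections compute $E^*(S')$.

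The restriction functor $\Loc(X)\to\Loc(BG)$ is an equivalence. Indeed, $G\to\Omega X$ is a mod $p$ equivalence, so both sides consist of $K(2)$-local modules over $E[G]$. The fiber of $\pi$ is $(G/T)^\wedge_p$, so
\[
\cF:=\pi_*\uE
\]
corresponds to the local system of the smooth bundle $BT\to BG$. Two standard constructions therefore make sense after $p$-completion.

First, take $G=U(1)$. The fiber of any map $S\to K(\Z_p,2)$ has a Gysin sequence, whose Euler class is the pullback of the coordinate.

Second, give $G/T$ the complex structure whose tangent weights at the base point are the positive roots. The fiberwise Pontryagin--Thom construction gives an integration map $\pi_!\colon\cF\to\uE$ in $\Loc(X)$.

Put $H=E^0(X_1)=E^0((G/T)_{hT})$, an $R$-algebra through $s^*$. The $T$-fixed points of $G/T$ give $R$-algebra maps $\iota_w^*\colon H\to R$ for $w\in W$. We label them so that $\iota_w^*t^*=w^*$.

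\begin{fact}[{See \cite{BE,HHH}}]\label{fact_flag}~
\begin{enumerate}
\item $E^*(X_1)$ is even. The $R$-module $H$ is free of rank $|W|$, with a basis restricting to a basis of $E^0(G/T)$.
\item The map $(\iota_w^*)\colon H\to\prod_WR$ is injective, and its determinant is $x_+^{|W|/2}$ up to a unit.
\item For $b\in R$, we have $\pi^*\pi_!(b)=\sum_{w\in W}w^*(b/x_+)$.
\end{enumerate}
\end{fact}

Parts (1) and (2) come from the Bruhat decomposition. The restriction matrix is triangular, its diagonal entries are the Euler classes of the cells, and each positive root occurs, up to sign, in half of the cells. Part (3) is the fixed point formula. By (1) and the Leray--Hirsch theorem, every map $S\to X_0$ satisfies
\begin{equation}\label{eq_LH}
E^*(S\times_{X_0}X_1)\simeq E^*(S)\otimes_RH.
\end{equation}

\subsection{Invariant theta functions}\label{subsec_theta}

In this subsection $\bG$ is simple and simply connected, so $\Lambda$ is the coroot lattice. Let $A=C\otimes\Lambda$, an abelian scheme over $E_0$, and let $o$ be the origin of its special fiber. The completed local ring of $A$ at $o$ is $R$.

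Let $\mathcal B$ be the line bundle $\mathrm{add}^*\cO(e)\otimes\mathrm{pr}_1^*\cO(-e)\otimes\mathrm{pr}_2^*\cO(-e)$ on $C\times C$. It is symmetric and biadditive. To an integral quadratic form $\nu=\sum c_{ij}\chi_i\chi_j$ on $\Lambda$, we attach the line bundle
\[
L_\nu=\bigotimes(\chi_i,\chi_j)^*\mathcal B^{c_{ij}},
\]
rigidified along the zero section. Up to unique isomorphism of rigidified bundles, $L_\nu$ depends only on $\nu$, and it is additive and natural in $\nu$.

From now on $\nu$ is the $W$-invariant form taking the value $1$ on short coroots, and $L=L_\nu$. This bundle is ample. The group $W$ acts on it, and the action is trivial over the zero section. Set
\[
\mathcal S=\bigoplus_{n\ge0}H^0(A,L^n),\qquad\Theta=\mathcal S^W.
\]

\begin{fact}[{Looijenga's theorem over $E_0$ \cite{Davis}}]\label{fact_loo}
The ring $\Theta$ is a polynomial ring $E_0[\theta_0,\dots,\theta_r]$ on homogeneous generators. Their degrees are $g_0=1$ and the coefficients $g_1,\dots,g_r$ of the coroot of the highest root in the basis of simple coroots.
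\end{fact}

Over $\mathbb C$ this is due to Looijenga \cite{Looijenga} and Bernstein--Shvartsman \cite{BS}. Extending the method of Friedman--Morgan \cite{FrMo}, Davis shows that $\Spec\Theta$ is an affine space bundle for a family of elliptic curves over any regular base. Over the local ring $E_0$, lifts of a homogeneous basis of $\Theta_+/\Theta_+^2$ are then polynomial generators, and their degrees can be read off in characteristic zero.

The form $\nu\circ\phi$ is integral and $W$-invariant, so $\nu\circ\phi=Q\nu$ for an integer $Q>1$. If $F$ is the Frobenius map over $\F_q$, then $Q=q^2$. The isomorphism $\phi^*L\simeq L^Q$ gives a ring endomorphism $F^*$ of $\mathcal S$ that multiplies degrees by $Q$. It preserves $\Theta$, because $\phi$ normalizes $W$.

\section{General strategy : descent from the flag bundle}\label{sec_general}

In this section $\bG$ is any connected reductive group. We consider the flag bundle
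\[
Y:=X^{h\Phi}\times_XX_0\longrightarrow X^{h\Phi}.
\]

\subsection{The cohomology of the flag bundle}

A point of $Y$ is a point $a\in X_0$ together with a path from $\pi a$ to $\Phi\pi a\simeq\pi\phi a$. Since $X_0=K(\Lambda\otimes\Z_p,2)$ is a topological abelian group, we obtain a fiber sequence
\begin{equation}\label{eq_fib}
Y\longrightarrow X_1\xrightarrow{\ t-\phi s\ }X_0.
\end{equation}
Choose a basis $\chi_1,\dots,\chi_r$ of the character lattice, and put $\epsilon_i=(t-\phi s)^*x_{\chi_i}\in H$.

\begin{prop}\label{prop_Y}
The ring $E^*(Y)$ is even, and $E^0(Y)=H/(\epsilon_1,\dots,\epsilon_r)$. This is a finite free $E_0$-module.
\end{prop}

\begin{proof}
By Fact~\ref{fact_flag}~(1), $H$ is finite and free over $R$, and its quotient by the augmentation ideal of $R$ is the local ring $E^0(G/T)$. Hence $H$ is a complete Cohen--Macaulay local ring of dimension $r+2$.

We claim that $\epsilon_1,\dots,\epsilon_r,p,u_1$ is a system of parameters. The map $H\to\prod_WR$ is finite and injective, so it is surjective on prime spectra. In the factor indexed by $w$, the $\epsilon_i$ cut out the kernel of $w-\phi$ on $\widehat C\otimes\Lambda$. This kernel is finite over $E_0$, by \eqref{eq_det} and because $\widehat C$ has finite height. So our $r+2$ elements vanish simultaneously only at the closed point, which proves the claim.

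They therefore form a regular sequence. Thus $H/(\epsilon)$ is a finite $E_0$-module on which $p,u_1$ is regular, and so it is free.

By \eqref{eq_fib}, $Y$ is obtained from $X_1$ by taking the fibers of $r$ successive maps to $K(\Z_p,2)$, with Euler classes $\epsilon_1,\dots,\epsilon_r$. By regularity, each Gysin sequence is short exact and passes to the quotient by the next $\epsilon_i$.
\end{proof}

\subsection{A criterion for descent}

\begin{prop}\label{prop_descent}
Suppose that there is $b\in R$ such that $\sum_ww^*(b/x_+)$ is a unit of $R$. Let $S\to X$ be any map, and put $S_0=S\times_XX_0$. Then $E^*(S)\to E^*(S_0)$ is a split injection of $E^*$-modules. Its image is the equalizer of
\[
E^*(S_0)\rightrightarrows E^*(S_0\times_SS_0).
\]
\end{prop}

\begin{proof}
Let $\eta\colon\uE\to\cF$ be the unit, and let $\rho\colon\cF\to\uE$ be multiplication by $b$ followed by $\pi_!$. By Fact~\ref{fact_flag}~(3), $\rho\eta$ acts on the stalk at the base point by a unit of $E_0$. As $X$ is connected, $\rho\eta$ is an equivalence. After composing $\rho$ with its inverse, we may assume $\rho\eta\simeq1$. Pulling back to $S$ and taking global sections gives the splitting.

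The stalks of $\cF$ are finite free $E$-modules, so the local system of $X_1\to X$ is $\cF\otimes\cF$. The two maps in the statement are induced by $\eta\otimes1$ and $1\otimes\eta$. If they agree on a class $y$, then applying $\rho\otimes1$ gives $y=\eta\rho(y)$. Hence $y$ comes from $E^*(S)$.
\end{proof}

\section{Application 1 : evenness}\label{sec_even}

\begin{thm}[Evenness at height two]\label{thm_even}
Let $\bG$ be a connected reductive group over $\overline\F_\ell$ with a Steinberg endomorphism $F$. Suppose that $p\neq\ell$ and that $\pi_1G$ has no $p$-torsion. Then $E^*(B\bG^F)$ is a finite free $E^*$-module concentrated in even degrees, and $K(2)^{\rm odd}(B\bG^F)=0$.
\end{thm}

We have to construct the element $b$ of Proposition~\ref{prop_descent}. In Sections~\ref{subsec_ram} and~\ref{subsec_b}, $\bG$ is simple and simply connected. The general case follows in Section~\ref{subsec_proof_even}.

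\subsection{Ramification of the Weyl group action}\label{subsec_ram}

For a root $\alpha$, let $D_\alpha=\ker(\alpha\colon A\to C)$. This is an effective Cartier divisor, and its ideal in $R$ is $(x_\alpha)$. By the inertia group of a point of $A$, we mean the group of those $w\in W$ whose fixed scheme contains it.

\begin{lem}\label{lem_ram}~
\begin{enumerate}
\item The fixed scheme of $s_\alpha$ is $D_\alpha$.
\item Let $z\in A$ have codimension at most one and nontrivial inertia group. Then $z$ lies on $D_\alpha$ for exactly one $\alpha>0$, and its inertia group is $\{1,s_\alpha\}$. Its residue field has characteristic zero, and $D_\alpha$ is reduced at $z$.
\item The reflection $s_\alpha$ acts trivially on $L|_{D_\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $1-s_\alpha=\alpha^\vee\circ\alpha$. A coroot is primitive in $\Lambda$, so $\alpha^\vee\colon C\to A$ is a closed immersion. This proves (1).

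By the Smith normal form, the kernel of $w-1$ on $A$ is a product of copies of $C$ and of finite groups $C[d]$. It is therefore flat over $E_0$, of codimension equal to the rank of $w-1$. So only reflections can fix $z$. Non-proportional roots have kernels meeting in codimension two, so only one reflection does. By flatness, the generic points of $D_\alpha$ have characteristic zero, where group schemes are reduced. This proves (2).

By flatness again, (3) can be checked on the geometric generic fiber. There $s_\alpha$ acts on $L|_{D_\alpha}$ by a locally constant sign, which is $1$ at the origin. This fiber of $D_\alpha$ is connected unless $\alpha$ is divisible in the weight lattice. That happens only for the long roots in type $C_r$, $r\ge1$. In this case $\Lambda=\Z^r$ and $\nu=\sum\chi_i^2$, so $L=\cO(2e)^{\boxtimes r}$ is pulled back from $(C/{\pm1})^r=(\mathbb P^1)^r$. The reflection $s_\alpha$ changes the sign of one coordinate, and the assertion follows.
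\end{proof}

\subsection{A function of trace one}\label{subsec_b}

Let $\widetilde A\subset\Spec\mathcal S$ and $U\subset\Spec\Theta$ be the complements of the vertices $V(\mathcal S_+)$ and $V(\Theta_+)$. Then $\widetilde A$ is the $\Gm$-torsor over $A$ associated with $L$. It is regular, and so is $U$ by Fact~\ref{fact_loo}. Consequently the finite quotient map
\begin{equation}\label{eq_f}
f\colon\widetilde A\longrightarrow\widetilde A/W=U
\end{equation}
is flat.

\begin{prop}\label{prop_b}
There is $b\in R$ with $\sum_{w\in W}w^*(b/x_+)=1$.
\end{prop}

\begin{proof}
Choose a generator $\theta=\theta_i$ that does not vanish at $o$. By \eqref{eq_f}, the extension $\Theta[\theta^{-1}]\subset\mathcal S[\theta^{-1}]$ is finite and faithfully flat. It thus has a $\Theta[\theta^{-1}]$-linear retraction $\sigma$. Passing to the component of degree zero, we may assume that $\sigma$ preserves the grading.

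The extension of fraction fields is Galois with group $W$. Its trace form is nondegenerate, so there is a unique rational function $\xi$ on $\widetilde A$ such that
\[
\sigma(y)=\sum_{w\in W}w^*(\xi y)\qquad\text{for all }y.
\]
The infinite group $E_0^\times$ acts through the grading and commutes with $W$ and $\sigma$. By uniqueness it fixes $\xi$. Hence $\xi$ is a rational function on $A$.

Since $\sigma$ takes values in $\Theta[\theta^{-1}]$, the function $\xi$ lies in the inverse different. The inertia group of a codimension one point of $\widetilde A$ is contained in that of its image in $A$, and this image has codimension at most one. By Lemma~\ref{lem_ram}~(2), $f$ is \'etale in codimension one away from the preimages of the $D_\alpha$. Along these preimages it is tamely ramified of index at most two, so the different has exponent at most one.

Thus $\xi$ is a section of $\cO(\sum_{\alpha>0}D_\alpha)$ over the open set $\{\theta\ne0\}\subset A$. Completing at $o$, we get $b:=\xi x_+\in R$. Finally, $\sum_ww^*\xi=\sigma(1)=1$.
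\end{proof}

\subsection{Proof of Theorem~\ref{thm_even}}\label{subsec_proof_even}

Let $\Lambda'\subset\Lambda$ be the coroot lattice, and let $R'$ be the ring of functions on $\widehat C\otimes\Lambda'$. Apply Proposition~\ref{prop_b} to each irreducible component of the root system and multiply the results. This gives $b'\in R'$ with $\sum_ww^*(b'/x_+)=1$.

The group $\Lambda/\Lambda'=\pi_1G$ has no $p$-torsion, so $\Lambda'\otimes\Z_p$ is a direct summand of $\Lambda\otimes\Z_p$. Hence the restriction map $R\to R'$ is surjective. It is also local and $W$-equivariant, and it preserves the classes $x_\alpha$. If $b\in R$ lifts $b'$, then the element $\sum_ww^*(b/x_+)$ of $R$ maps to $1$, so it is a unit.

By Fact~\ref{fact_fried} and Proposition~\ref{prop_descent}, $E^*(B\Gamma)$ is a direct summand of $E^*(Y)$. By Proposition~\ref{prop_Y}, it is even and finite projective, hence free. It follows that the $E/(p,u_1)$-cohomology of $B\Gamma$ is even. The spectrum $K(2)$ is a retract of $E/(p,u_1)$, which gives the last assertion. \qed

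\section{Application 2 : the ring structure}\label{sec_ring}

In this section $\bG$ is simple and simply connected. Define
\[
\Theta_F=\Theta/(F^*\theta_0-\theta_0,\dots,F^*\theta_r-\theta_r).
\]
This ring is graded by $\Z/(Q-1)$. Let $\Theta_F^0$ be its part of degree zero.

The sections $F^*\theta_i$ have no common zero on $A$, so $\Theta/(F^*\theta_i)$ is finite over $E_0$. Since $F^*\theta_i$ is the leading form of $F^*\theta_i-\theta_i$, the ring $\Theta_F$ is also finite over $E_0$. Hence $\Theta_F^0$ is a finite product of local rings.

Evaluation along the zero section, using the rigidification of $L$, is an $F^*$-invariant ring map $\Theta\to E_0$. Let $\fn$ be the kernel of the resulting map $\Theta_F^0\to E_0\to\overline\F_p$.

\begin{thm}[Structure of $E^0(B\bG^F)$]\label{thm_ring}
For every prime $p\ne\ell$ and every Steinberg endomorphism $F$, there is an isomorphism of $E_0$-algebras
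\[
E^0(B\bG^F)\simeq(\Theta_F^0)_\fn.
\]
\end{thm}

The proof has two steps. We first identify the $E$-cohomology of the groupoid $X_1\rightrightarrows X_0$ with the completion of an algebraic groupoid. We then take Frobenius fixed points on both sides.

\subsection{Proof of Theorem~\ref{thm_ring}, Step 1 : comparing two groupoids}

Let $\cP=[U/\Gm]$, a weighted projective stack. By \eqref{eq_f}, the map $A\to\cP$ is finite and flat of degree $|W|$. Consider the groupoid
\[
s,t\colon A_1:=A\times_\cP A=(\widetilde A\times_U\widetilde A)/\Gm\rightrightarrows A.
\]
Each $w\in W$ gives a section $\iota_w$ of $s$ with $t\iota_w=w$. These sections cover $A_1$ as a set, since the geometric fibers of $f$ are $W$-orbits. They all agree at $o$, since $W$ acts trivially on the fiber of $L$ there. So $A_1$ has a single point $o_1$ over $o$.

Let $H'$ be the completed local ring of $A_1$ at $o_1$. It is free of rank $|W|$ over $R$ through $s^*$. The map $(\iota_w^*)\colon H'\to\prod_WR$ is an isomorphism at the generic point, so it is injective.

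\begin{lem}\label{lem_groupoid}
The subrings $H$ and $H'$ of $\prod_WR$ are equal. This identification respects source, target, inversion, composition and the action of Frobenius.
\end{lem}

\begin{proof}
Both rings contain the $R$-subalgebra $H''$ generated by the elements $t^*c=(w^*c)_w$ for $c\in R$. Both are free over the normal domain $R$, so it suffices to compare them at each prime $\fp\subset R$ of height one. By flatness, the image of $\fp$ in $A$ has codimension at most one.

Let $J_w$ be the kernel of the surjection $\iota_w^*\colon H''\to R$. Then $H''/(J_v+J_w)$ is the quotient of $R$ by all the $v^*c-w^*c$. These generate the ideal of the fixed scheme of $v^{-1}w$. Lemma~\ref{lem_ram} and the Chinese remainder theorem now leave two cases.

If $x_+\notin\fp$, then $H''_\fp=\prod_WR_\fp$, so $H_\fp=H'_\fp$. Otherwise $x_\alpha\in\fp$ for exactly one $\alpha>0$, and
\[
H''_\fp=\Bigl\{(c_w)\in\prod_WR_\fp\ \Bigm|\ c_w\equiv c_{ws_\alpha}\bmod x_\alpha\text{ for all }w\Bigr\}.
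\]
This lattice has determinant $x_\alpha^{|W|/2}$. By Fact~\ref{fact_flag}~(2), so does $H_\fp$, and therefore $H_\fp=H''_\fp$. By Lemma~\ref{lem_ram}~(3), the sections $\iota_w$ and $\iota_{ws_\alpha}$ of $A_1$ agree over $D_\alpha$. So the elements of $H'$ satisfy the displayed congruences, and $H'_\fp=H''_\fp$ as well. Thus $H=H'$, compatibly with $s^*$ and $t^*$.

Each remaining structure map is a ring map from $H$ to $H$ or to $H\otimes_RH$. Its topological and algebraic versions agree on $s^*R$ and $t^*R$, hence on $H''$. They send each nonzero element of $s^*R$ to a non-zero-divisor, because the target is free over each of its structural copies of $R$. Since $H/H''$ is a torsion $R$-module, the two versions agree on $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_ring}, Step 2 : taking fixed points}

The map $F^*$ induces a self-map $F$ of $U$, which is equivariant for the $Q$-th power map of $\Gm$. It descends to a self-map of $\cP$ compatible with $\phi\colon A\to A$.

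Let $\cP^F$ be the stack of pairs consisting of an object $x$ of $\cP$ and an isomorphism $x\simeq Fx$. It is the quotient of
\[
\{(u,\lambda)\in U\times\Gm\mid Fu=\lambda\cdot u\}
\]
by the action $z\cdot(u,\lambda)=(z\cdot u,z^{Q-1}\lambda)$ of $\Gm$. The $(Q-1)$-st power map of $\Gm$ is faithfully flat, so we may restrict to $\lambda=1$. This gives
\[
\cP^F\simeq\bigl[(U\cap\Spec\Theta_F)/\mu_{Q-1}\bigr].
\]
The closed points of the finite $E_0$-scheme $\Spec(\Theta_F)_\fn$ form a single $\mu_{Q-1}$-orbit, which lies in $U$. So the whole scheme lies in $U$. It defines an open and closed substack $\cP^F_o\subset\cP^F$, whose ring of functions is $(\Theta_F^0)_\fn$.

The pullback $A\times_\cP\cP^F$ is the closed subscheme of $A_1$ on which $t=\phi s$. Let $Z$ be its open and closed part over $\cP^F_o$. This scheme is finite over $E_0$. Its closed points lie over the $W$-orbit $\{o\}$, so its only closed point is $o_1$. Therefore
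\[
\cO(Z)=H'/(\epsilon_1,\dots,\epsilon_r)=E^0(Y),
\]
by Lemma~\ref{lem_groupoid} and Proposition~\ref{prop_Y}.

Faithfully flat descent along $Z\to\cP^F_o$ identifies $(\Theta_F^0)_\fn$ with the equalizer of
\begin{equation}\label{eq_alg}
\cO(Z)\rightrightarrows\cO(Z\times_AA_1)=\cO(Z)\otimes_RH'.
\end{equation}
Propositions~\ref{prop_descent} and~\ref{prop_b}, together with \eqref{eq_LH}, identify $E^0(B\Gamma)$ with the equalizer of
\begin{equation}\label{eq_top}
E^0(Y)\rightrightarrows E^0(Y\times_{X_0}X_1)=E^0(Y)\otimes_RH.
\end{equation}

In both fiber products, a point is a pair of arrows $\gamma\colon a\to\phi a$ and $\delta\colon a\to a'$ of the relevant groupoid. The first map sends it to $\gamma$. The second sends it to $F(\delta)\,\gamma\,\delta^{-1}$, with $\Phi$ in place of $F$ in the topological case. As $H\to E^0(Y)$ is surjective, the induced ring maps are determined by the structure maps listed in Lemma~\ref{lem_groupoid}. Hence the diagrams \eqref{eq_alg} and \eqref{eq_top} agree, and so do their equalizers. \qed

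\subsection{Comparison with Tanabe's formula}

According to \eqref{eq_tanabe}, every class comes from $BG$ when $p$ is not a torsion prime. At the torsion primes, one more generator almost always suffices.

\begin{cor}\label{cor_gen}
Let $F$ be the Frobenius map of a model of $\bG$ over $\F_q$. If $\bG$ has type $E_8$ and $p=5$, assume $q\equiv\pm1\bmod5$. Then there are a power $m\le5$ of $p$ and a unit $\lambda\in E^0(B\Gamma)$ with the following properties.
\begin{enumerate}
\item The elements $1,\lambda,\dots,\lambda^{m-1}$ generate $E^0(B\Gamma)$ as an $E^0(BG)$-module.
\item The element $\lambda^m$ lies in the image of $E^0(BG)$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop_descent} for $S=X$ and Fact~\ref{fact_flag}~(2) give $E^0(BG)=R^W$. Its map to $E^0(B\Gamma)\subset\cO(Z)$ is $s^*$.

Let $m$ be the greatest common divisor of those $g_i$ for which $\theta_i(o)\neq0$. Let $\tilde o\in\widetilde A$ be a closed point over $o$. Then $\mu_m$ is the stabilizer of $f(\tilde o)$ in $\Gm$. The only point over $f(\tilde o)$ is $\tilde o$, and $\Gm$ acts freely on $\widetilde A$. So $\mu_m(\overline\F_p)$ is trivial, and $m$ is a power of $p$. We have $g_i\le6$ in type $E_8$ and $g_i\le4$ otherwise. Hence $m\le5$, and our assumptions imply that $m$ divides $Q-1=q^2-1$.

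Choose a Laurent monomial $\vartheta$ of degree $m$ in the $\theta_i$ that do not vanish at $o$. Then $\lambda=\vartheta^{(Q-1)/m}$ is a unit of $(\Theta_F^0)_\fn$. This ring is spanned over $E_0$ by homogeneous elements $\theta\in\Theta$ of degrees $j(Q-1)$, $j\ge0$. For such an element, $\theta/\lambda^j$ is a $W$-invariant function on $A$ that is regular at $o$, so it belongs to $R^W$. Thus the powers of $\lambda$ generate $E^0(B\Gamma)$ as an $R^W$-module.

Finally, the relation $F^*\vartheta=\vartheta$ gives $\lambda^m=\vartheta^Q/F^*\vartheta$. This is again a $W$-invariant function regular at $o$.
\end{proof}

\begin{rem}\label{rem_G2}
The extra generator can be necessary. Take $\Gamma=G_2(\F_q)$ with $q$ odd and $p=2$. A pair generating the $2$-torsion of the split torus has centralizer $\bT.2$ in $\bG$. By Lang's theorem, the $\F_q$-points of its geometric conjugacy class form two $\Gamma$-conjugacy classes. The generalized characters of $E^0(B\Gamma)$ separate these two classes \cite[Theorem C]{HKR}. Those coming from $E^0(BG)$ do not, since $B\Gamma\to X$ factors through $B\bG(\overline\F_\ell)$. So $E^0(BG)\to E^0(B\Gamma)$ is not surjective.
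\end{rem}

\end{document}
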